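# MINIMAL MARTINGALE MEASURES FOR GENERAL $f$-DIVERGENCES IN EXPONENTIAL LÉVY MODELS

Claude

*Autonomous unpublished manuscript*

Consider an incomplete market driven by a multidimensional Lévy process, and let $f$ be the conjugate of any utility function whose relative risk aversion lies between two positive constants. We assume that the $f^q$-minimal martingale measures in the corresponding range are given by interior solutions. We then compute the marginal value of the $f$-divergence problem from a one-dimensional integral, up to a factor bounded independently of $f$ and of the horizon. The formula is a saddlepoint approximation in which the $L^1$-norm is replaced by a norm with variable exponent. We construct martingale measures and portfolios in feedback form which are optimal to the same accuracy. If risk aversion varies slowly and the integral concentrates, the formula and the feedback rule are asymptotically exact.

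**1. Introduction.** An exponential Lévy model usually has many equivalent martingale measures. A standard way to select one is to minimize an $f$-divergence, where $f$ is the convex conjugate of the investor's utility function. This leads to
$$v_T(z)=\inf_Q E[f(z\,dQ/dP)],$$
the dual form of Merton's problem with horizon $T$; see Kramkov and Schachermayer [19] and Goll and Rüschendorf [11]. For $f(z)=z^q$, Jeanblanc, Klöppel and Miyahara [17] showed that the minimizer $Q_q$ keeps the driving process Lévy, and they computed it from the characteristic triplet. Their argument depends on homogeneity. For other $f$, the optimal Girsanov parameters vary with time and with the current density, and one faces a fully nonlinear integro-differential equation.

In this article, we show that the family $(Q_q)$ nevertheless solves the general problem, with an error that does not grow with the horizon. Write $E[(dQ_q/dP)^q]=e^{T\Lambda(q)}$ and $\varphi(y)=\log(-e^yf'(e^y))$. Theorem 2.3 states that $-zv_T'(z)$ equals, up to a factor bounded uniformly in $f$, $T$ and $z$, the number $N$ defined by
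$$\int\bigg(\frac{e^{\varphi(\log z+T\Lambda'(q))-T(q\Lambda'(q)-\Lambda(q))}}{N}\bigg)^{1/\theta(q)}\sqrt{\frac{T\Lambda''(q)}{2\pi\theta(q)}}\,dq=1.$$
The exponent $\theta$ is explicit in terms of $(Q_q)$. In a complete market $\theta\equiv1$, and $N$ is Daniels' saddlepoint approximation [8] of an expectation. Thus incompleteness changes the form of the answer only through an exponent of integrability. Risk aversion may oscillate arbitrarily between its bounds.

Theorem 3.1 gives an explicit martingale measure and an explicit portfolio which are optimal up to a constant factor in $z$ and in the initial capital, respectively. It also shows that the true optimizers follow one of finitely many feedback rules, up to a tight factor, throughout $[0,T]$. Theorem 4.1 gives conditions under which the formula and a single feedback rule are exact in the limit. A final example shows that in an incomplete one-asset model, every single martingale measure loses a power of $T$ for some investor. We do not treat utilities on the whole real line, which correspond to $q\ge1$, or models in which the solvency constraint binds.

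Explicit solutions in incomplete Lévy models have so far concerned power, logarithmic, exponential and related criteria. Besides [11, 17], see Kallsen [18], Esche and Schweizer [9], Bender and Niethammer [1], Nutz [22] and the recent account of Černý and Ruf [4]. Cawston and Vostrikova [2, 3] allow general $f$, but assume that the minimizer preserves the Lévy property, which severely restricts $f$. General utilities have been treated by perturbation of a complete market, as in Fouque, Sircar and Zariphopoulou [10]. They also appear in turnpike theorems, which require the utility to be asymptotically of power type; see Huberman and Ross [15], Guasoni, Kardaras, Robertson and Xing [12] and Guasoni, Muhle-Karbe and Xing [13]. We know of no earlier formula whose error is bounded uniformly over utilities and horizons.

Several ideas are borrowed. The exponent $\theta$ is an analogue of the distortion power that Zariphopoulou [23] found for power utility in a factor model. Our auxiliary measure is the one used by Kramkov and Sîrbu [20] and Guasoni and Robertson [14]. Mixtures of portfolios go back to Cover [7], and our feedback rules have the nested logit form of McFadden [21]. For viscous Hamilton–Jacobi equations, the Hopf–Lax formula has sharp error $\varepsilon|\log\varepsilon|$; see Chaintron and Daudin [5] and Cirant and Goffi [6]. In our scaling this is a power of $T$, and removing it is the main difficulty.

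Section 2 proves the formula, Section 3 describes the optimizers and Section 4 treats exact asymptotics. Appendix A collects the properties of $(Q_q)$. Appendix B contains the deterministic estimates, and Appendix C the remaining proof.

**2. A formula for the minimal $f$-divergence.** We follow the notation of Jacod and Shiryaev [16] and write $*$ for transposition. Let $L$ be a $d$-dimensional Lévy process in its own augmented filtration, with triplet $(b,c,K)$ relative to $h(x)=x\mathbf I_{\{|x|\le1\}}$. Its jump measure is $\mu^L$, with compensator $\nu^P$. We assume $\Delta L^i>-1$ and set $S=\mathcal E(L)$. The horizon is $T\ge1$, and $\mathcal M^e$ is the set of equivalent local martingale measures on $[0,T]$.

Fix $q_-<q_1\le q_2<q_+<1$, and put $J=[q_-,q_+]$ and $\gamma_q=1/(1-q)$. The following is in force throughout.

ASSUMPTION.

1. $S$ is not a local $P$-martingale, and no $u\ne0$ satisfies both $cu=0$ and $u^*x=0$ $K$-a.e.
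2. $\int_{|x|>1}|x|^\rho K(dx)<\infty$ for some $\rho>1-\gamma_{q_-}$.
3. For each $q\in J$ there is $p_q$ in the interior of $\Pi=\{p:1+p^*x\ge0\ K\text{-a.e.}\}$ such that $\beta_q=-\gamma_qp_q$ and $Y_q(x)=(1+p_q^*x)^{-\gamma_q}$ satisfy
$$b+c\beta_q+\int(xY_q(x)-h(x))K(dx)=0.\tag{2.1}$$

REMARK 2.1. Part 3 is condition $(\mathcal C_q)$ of [17] with an interior solution. The measure $Q_q$ has Girsanov parameters $(\beta_q,Y_q)$, and $p_q$ is Merton's portfolio for risk aversion $\gamma_q$. Part 2 is void if $q_->0$.

For $d=1$, part 3 holds as soon as it holds at $q_-$ with $p_{q_-}\in(0,1)$. Indeed, the left side of (2.1) decreases in $p\in(0,1)$ and in $\gamma$, and its limit as $p\downarrow0$ does not depend on $\gamma$. Unbounded jumps, infinite activity and lattice jumps are all allowed.

Let $\mathfrak F$ be the class of $f\in C^1(0,\infty)$ with $f'<0$ such that all difference quotients of
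$$\varphi(y)=\log(-e^yf'(e^y))$$
lie in $[q_1,q_2]$. These are the conjugates of the utilities $U$ with relative risk aversion in $[\gamma_{q_1},\gamma_{q_2}]$, where $U'=(-f')^{-1}$.

A *wealth process* is a nonnegative process $X=1+\int\vartheta^*dS$. A *deflator* is a process $Z\ge0$ with $Z_0=1$ such that $XZ$ is a supermartingale for every wealth process $X$. A *pair* $(X,Z)$ consists of a strictly positive wealth process and a strictly positive deflator whose product is a martingale. It defines a probability $R$ by $dR/dP=X_TZ_T$. Decorations on a pair carry over to the objects it defines. Set
$$v_T(z)=\inf_{Q\in\mathcal M^e}E[f(z\,dQ/dP)],\qquad u_T(x)=\sup_XE[U(xX_T)].$$

Constants $C$ depend only on the triplet and on $q_-,q_1,q_2,q_+$. In particular, they never depend on $f$, $T$ or $z$. The same holds for the constants in $O(\cdot)$ and $\asymp$.

An *exponent process* is a predictable process $(q_t)$ with values in the interval $J^*$ of the next lemma. It generates
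$$X=\mathcal E\Big(\int p_{q_t}^*dL_t\Big),\qquad Z=\mathcal E\Big(\int\beta_{q_t}^*dL_t^c+(Y_{q_t}-1)*(\mu^L-\nu^P)\Big).\tag{2.2}$$
For constant $q$ we write $(X^{(q)},Z^{(q)})$. Define
$$\Lambda(q)=\frac{q(q-1)}2\beta_q^*c\beta_q+\int\big(Y_q^q-1-q(Y_q-1)\big)dK,$$
$$\sigma^2(q)=\beta_q^*c\beta_q+\int(\log Y_q)^2Y_q^q\,dK,\qquad\theta(q)=\frac{\sigma^2(q)}{\Lambda''(q)},$$
and let $\nu_q$ be the image of $Y_q^qK$ under $\log Y_q$.

LEMMA 2.2. *The Assumption holds on a compact interval $J^*\subset(-\infty,1)$ whose interior contains $J$. Moreover:*

1. *$p_q$, $\Lambda$ and $\sigma^2$ are smooth on $J^*$, and $\Lambda''$ and $\sigma^2$ are positive;*
2. *$\sup_{q\in J^*}\int j^2e^{a|j|}\nu_q(dj)<\infty$ for some $a>0$;*
3. *every exponent process generates a pair, $Z$ is the density process of an element of $\mathcal M^e$, the jumps of $\log Z$ have $R$-compensator $\nu_{q_t}(dj)\,dt$, and*
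$$d\log(X_tZ_t)=q_t\,d\log Z_t-\Lambda(q_t)\,dt.\tag{2.3}$$

PROOF. See Appendix A. □

In particular, $E[(Z_T^{(q)})^q]=e^{T\Lambda(q)}$. Each $f\in\mathfrak F$ is bounded above by a multiple of $1+w^{q_-}$, so $v_T$ is finite. The lower bound on risk aversion makes the asymptotic elasticity of $U$ less than one. Theorem 2.2 of [19] therefore applies. It says that $v_T$ is $C^1$ and that, for each $z>0$ and $x=-v_T'(z)$, there is a pair $(\widehat X,\widehat Z)$ with
$$x\widehat X_T=-f'(z\widehat Z_T),\qquad v_T(z)=E[f(z\widehat Z_T)],\qquad u_T(x)=E[U(x\widehat X_T)].\tag{2.4}$$
We call it the *optimal pair*. If the infimum defining $v_T(z)$ is attained, then $\widehat Z$ is the density process of the minimizer. We do not need attainment.

Put
$$\bar y(q)=\log z+T\Lambda'(q),\qquad g(q)=\varphi(\bar y(q))-T\big(q\Lambda'(q)-\Lambda(q)\big).$$
Let $N=N_T(z)$ be the unique positive number for which
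$$\Gamma(dq)=\exp\Big(\frac{g(q)-\log N}{\theta(q)}\Big)\sqrt{\frac{T\Lambda''(q)}{2\pi\theta(q)}}\,dq\tag{2.5}$$
is a probability measure on $J$.

THEOREM 2.3. *There is a constant $C$ such that for all $f\in\mathfrak F$, $T\ge1$ and $z>0$,*
$$C^{-1}N_T(z)\le-zv_T'(z)\le CN_T(z).$$

The proof occupies the rest of this section. Write $V=\log(-zv_T'(z))$. For an interval $I\subset J$, define $N_I$ like $N$, but integrating over $I$ only.

Since $\theta\asymp1$, changing $\log N$ in (2.5) changes the logarithm of the total mass by a comparable amount. We use this freely, also for sums of the same form. Moreover,
$$g'(q)=T\Lambda''(q)\big(\varphi'(\bar y(q))-q\big),\qquad g\le\log N+C\log(2T).\tag{2.6}$$
The second bound follows by integrating (2.5) over an interval of length of order $1/T$.

2.1. *Comparing two pairs.* Fix $\lambda=2+2/(1-\max J^*)$. For a pair $(X,Z)$ and a function $\psi$, set
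$$y_t=\log(zZ_t),\qquad\eta_\psi=\psi(y_T)-\log(X_TZ_T).$$
By (2.4), the optimal pair satisfies $\widehat\eta_\varphi=V$ almost surely.

Given a second pair $(X',Z')$, let $A=\log(Z/Z')$ and $B=\log(X/X')$. Then $e^A$ and $e^B$ are $R'$-supermartingales starting at $1$, and $dR/dR'=e^{A_T+B_T}$. If $\bar q$ is the difference quotient of $\psi$ between $y_T$ and $y'_T$, then
$$\eta'_\psi-\eta_\psi=(1-\bar q)A_T+B_T.\tag{2.7}$$
Hence, with $\alpha=\lambda(1-\bar q)-1$,
$$E_R[e^{\lambda\eta_\psi}]=E_{R'}\big[e^{\lambda\eta'_\psi-\alpha A_T-(\lambda-1)B_T}\big].\tag{2.8}$$

LEMMA 2.4. *Let $\psi$ have difference quotients in $J^*$, and suppose $E_R[e^{\lambda\eta_\psi}]\le e^{\lambda v}$. Then for every pair $(X',Z')$ and $k\ge0$,*
$$R'\big(\lambda(\eta'_\psi-v)+|A_T|+|B_T|>k\big)\le3e^{-k/C}.\tag{2.9}$$
*In particular, $E_{R'}[(\eta'_\psi-v)^+]\le C$. For any two pairs,*
$$R'\Big(\sup_{t\le T}(|A_t|+|B_t|)>4k,\ |A_T|+|B_T|\le k\Big)\le4e^{-k}.\tag{2.10}$$

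PROOF. Let $G=\lambda(\eta'_\psi-v)-\alpha A_T-(\lambda-1)B_T$. Both $\alpha$ and $\lambda-1$ lie in $[1,C]$, so the variable in (2.9) is at most $G+C(A_T^++B_T^+)$. Each of $e^G$, $e^{A_T}$ and $e^{B_T}$ has $R'$-expectation at most one, and Markov's inequality gives (2.9).

Optional stopping gives $R'(\sup A>2k)\le e^{-2k}$ and $R'(\inf A<-2k,\ A_T\ge-k)\le e^{-k}$. The same bounds hold for $B$, which proves (2.10). □

Applying the lemma with the optimal pair as $(X,Z)$ yields
$$E_{R'}[\eta'_\varphi]\le V+C\quad\text{for every pair }(X',Z').\tag{2.11}$$
So it suffices to construct pairs for which $\eta$ is close to $\log N$.

2.2. *Feedback rules.* Suppose $q_t=\partial_yW(T-t,y_{t-})$. By (2.3) and Itô's formula, the $R$-drift of $W(T-t,y_t)-\log(X_tZ_t)$ is $-\mathcal RW$ up to third-order terms, where
$$\mathcal RW=\partial_tW-\Lambda(\partial_yW)-\tfrac12\sigma^2(\partial_yW)\,\partial_y^2W.$$
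Near the slope $q$, the substitution $e^{W/\theta(q)}$ approximately linearizes this operator. We use a different substitution on each dyadic interval of slopes. A small perturbation of each exponent absorbs the third-order terms, and the perturbations have a summable cost.

Let $G_\pm$ be the even $C^2$ functions with $G_\pm(0)=0$ and
$$G_+''(u)=(1-|u|)^+,\qquad G_-''(u)=\min\{1+2|u|,\,3(2-|u|)^+\}.$$
Their slopes at infinity are $1/2$ and $7/2$.

Let $I\subset J$ be an interval of small length $\ell$. Divide it into $2^m$ equal cells, where $T\le2^m<2T$. The letter $r$ will run over the midpoints of the cells, so consecutive points $\bar y(r)$ are at distance $\asymp\ell$. Put $\varphi_r(y)=\varphi(\bar y(r))+r(y-\bar y(r))$ and $s=t+\ell^{-4}$, and define
$$w_r^\pm(t,y)=\varphi_r(y)+t\Lambda(r)-\Lambda''(r)\ell^2s\,G_\pm\Big(\frac{y-\bar y(r)+t\Lambda'(r)}{\Lambda''(r)\ell s}\Big)+\theta(r)\log\frac{T\Lambda''(r)\ell2^{-m}}{\sqrt{2\pi\sigma^2(r)s}}.$$
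For the cell $D$ with midpoint $r$, let $W_D^\pm=w_r^\pm$. For a larger dyadic subinterval $D$ of $I$, with midpoint $q_D$ and halves $D',D''$, let
$$W_D^\pm=\theta_D^\pm\log\big(e^{W_{D'}^\pm/\theta_D^\pm}+e^{W_{D''}^\pm/\theta_D^\pm}\big),\qquad\theta_D^\pm=\frac{\theta(q_D)}{1\mp\sqrt{|D|}}.\tag{2.12}$$
Finally, let $W^\pm=W_I^\pm$ and $\psi^\pm=W^\pm(0,\cdot)$. Constants written $C_\ell$ may depend on $\ell$, while those written $C$ do not.

PROPOSITION 2.5. *There is $\ell_0>0$, independent of $f$, $T$ and $z$, such that the following holds for $\ell\le\ell_0$.*

1. *$\partial_yW^\pm$ lies in $J^*$ and within $4\ell$ of the midpoint of $I$. Together with (2.2), the rule*
$$q_t=\partial_yW^\pm\big(T-t,\log(zZ_{t-})\big)\tag{2.13}$$
*determines a unique pair $(X^\pm,Z^\pm)$.*
2. *$\big|\log\sum_r\exp((w_r^\pm-W^\pm)/\theta(r))\big|\le C\sqrt\ell$ everywhere.*
3. *The variable $\eta^-_{\psi^-}$ is $R^-$-integrable and, with $\varepsilon_{\ell,T}=\sqrt\ell+\log(1+\ell^{-4}/T)$,*
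$$\lambda^{-1}\log E_{R^+}\big[e^{\lambda\eta^+_{\psi^+}}\big]\le\log N_I+C\varepsilon_{\ell,T},\qquad E_{R^-}[\eta^-_{\psi^-}]\ge\log N_I-C\varepsilon_{\ell,T}.$$

PROOF. See Appendix C. □

The function $\psi^-$ has nearly constant slope, so it can lie far above $\varphi$. The next lemma shows that $y_T^-$ rarely ends at such a point. From the definitions,
$$\psi^+(y)\ge\varphi_r(y)-\tfrac\ell2|y-\bar y(r)|-C_\ell,\qquad w_r^-(0,y)\le\varphi_r(y)-\tfrac{7\ell}2|y-\bar y(r)|+C_\ell.\tag{2.14}$$
Let $\Psi(y)=\max_r\{\varphi_r(y)-2\ell|y-\bar y(r)|\}$.

LEMMA 2.6. *We have $\psi^--C_\ell\le\Psi\le\psi^++C_\ell$, and*
$$E_{R^-}[(\Psi-\varphi)^+(y_T^-)]\le C_\ell,\qquad E_{R^-}[\eta_\varphi^-]\ge\log N_I-C_\ell.$$

PROOF. By (2.14) and the spacing of the points $\bar y(r)$,
$$\sum_r\exp\big((w_r^-(0,y)-\Psi(y))/\theta(r)\big)\le C_\ell.$$
So part 2 of Proposition 2.5 gives $\psi^-\le\Psi+C_\ell$.

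If $r$ attains the maximum in $\Psi(y)$, then
$$\psi^+(y)-\Psi(y)\ge\ell|y-\bar y(r)|-C_\ell,\qquad\Psi(y)-\varphi(y)\le|J|\,|y-\bar y(r)|.$$
Hence $\Psi\le\psi^++C_\ell$ and
$$(\Psi-\varphi)^+\le|J|\ell^{-1}(\psi^+-\psi^-)+C_\ell.\tag{2.15}$$
Part 3 of Proposition 2.5 and Lemma 2.4 give $E_{R^-}[\eta^-_{\psi^+}]\le\log N_I+C_\ell$. Subtracting the lower bound for $E_{R^-}[\eta^-_{\psi^-}]$, we obtain $E_{R^-}[(\psi^+-\psi^-)(y_T^-)]\le C_\ell$. The first estimate now follows from (2.15). The second follows from $\varphi\ge\psi^--(\Psi-\varphi)^+-C_\ell$. □

PROOF OF THEOREM 2.3. Partition $J$ into $n_0$ intervals $I_i$ of a common length $\ell\le\min\{\ell_0,\,q_1-q_-,\,q_+-q_2\}$. This $\ell$ is fixed, so we write $C$ for $C_\ell$. One of the intervals has $\Gamma$-mass at least $1/n_0$, whence $\max_iN_{I_i}\asymp N$. Lemma 2.6 and (2.11) then give $V\ge\log N-C$.

For the upper bound, let $\psi_i$ and $(X^i,Z^i)$ be the function $\psi^+$ and the pair $(X^+,Z^+)$ belonging to $I_i$. With $r$ running over the midpoints from all the intervals,
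$$\varphi(y)\le\max_r\big\{\varphi_r(y)-\tfrac\ell2|y-\bar y(r)|\big\}+C\le\max_i\psi_i(y)+C.\tag{2.16}$$
For the first inequality, choose the point $\bar y(r)$ nearest to $y$. If $y$ lies between the extreme points, the distance is at most $C$. To the right of the last point, use $\varphi'\le q_2\le r-\ell/2$, and argue symmetrically on the left. The second inequality is (2.14).

Thus $V=\widehat\eta_\varphi\le\max_i\widehat\eta_{\psi_i}+C$. By Proposition 2.5 and Lemma 2.4, $E_{\widehat R}[(\widehat\eta_{\psi_i}-\log N)^+]\le C$ for each $i$. Therefore $V\le\log N+C$. □

**3. Structure of the $f$-minimal martingale measure.** The pairs used for the upper bound also describe the optimizers. Let $(X^i,Z^i)$, $i\le n_0$, be as in the last proof, and let $\overline X$ and $\overline Z$ be their arithmetic means. The number $n_0$ does not depend on $f$, $T$ or $z$, and $\overline Z$ is the density process of an element of $\mathcal M^e$. We measure the distance of a pair from the optimal one by
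$$\delta(X,Z)=\sup_{t\le T}\big(|\log(X_t/\widehat X_t)|+|\log(Z_t/\widehat Z_t)|\big).$$

THEOREM 3.1. *There is a constant $C$ such that for all $f\in\mathfrak F$, $T\ge1$, $z>0$ and $x=-v_T'(z)$:*

1. *$\widehat R(\min_i\delta(X^i,Z^i)>k)\le Ce^{-k/C}$ for all $k\ge0$;*
2. *with $\widehat R$-probability at least $1-C/T$, there is $q\in J$ with $\delta(X^{(q)},Z^{(q)})\le C\log(2T)$;*
3. *$E[f(Cz\overline Z_T)]\le v_T(z)$ and $E[U(Cx\overline X_T)]\ge u_T(x)$.*

Part 2 is the form in which the Lévy property survives for general $f$. Up to a power of $T$, the optimal density is that of some $Q_q$ with random $q$.

PROOF. 1. By (2.16) and Theorem 2.3, almost surely some $i$ satisfies $\widehat\eta_{\psi_i}\ge\log N-C$. Apply (2.9) with $v=\log N+C$, then (2.10), and sum over $i$.

2. By (2.3), the pair $(X^{(r)},Z^{(r)})$ has $\eta_{\varphi_r}=g(r)$. By (2.16), Theorem 2.3 and (2.6), almost surely some $r$ satisfies $\widehat\eta_{\varphi_r}\ge g(r)-C\log(2T)$. Apply Lemma 2.4 with $k$ a large multiple of $\log(2T)$, and sum over the at most $2n_0T$ values of $r$.

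3. Replacing $f$ by $f(z\,\cdot)/(xz)$, we may assume $x=z=1$, so that $N\asymp1$. We omit the time index $T$. For $s,w>0$, let
$$F(s,w)=(sw)^{1-\lambda}e^{\lambda\varphi(\log w)}=sw\,(-f'(w)/s)^\lambda,$$
and define $F_i$ in the same way with $\psi_i$ in place of $\varphi$. The logarithms of these functions have slopes in $[-C,-1]$ with respect to both $\log s$ and $\log w$. Hence (2.16) and Proposition 2.5 give
$$E[F(\overline X,\overline Z)]\le C\sum_iE[F_i(X^i,Z^i)]\le C.$$

We claim that $f(w)-U(s)\le F(s,w)$. Put $\kappa=-f'(w)/s$, so that $f(w)\le U(\kappa s)$. The claim is clear if $\kappa\le1$. If $\kappa>1$, then
$$U(\kappa s)-U(s)\le\kappa sU'(s)\le sw\,\kappa^{1+\gamma_{q_2}}\le F(s,w).$$

For $a\ge1\ge\varepsilon>0$, Fenchel's inequality now yields
$$U(\widehat X)-U(a\overline X)\le\varepsilon\overline Z\widehat X+F(a\overline X,\varepsilon\overline Z),\qquad f(a\overline Z)-f(\widehat Z)\le\varepsilon\overline X\widehat Z+F(\varepsilon\overline X,a\overline Z).$$
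So the positive part of each left side has expectation at most $\varepsilon+C\varepsilon^{-C}/a$.

On $\{a\overline X\ge2\widehat X,\ a\overline Z\ge2\widehat Z\}$, both left sides are at most $-\widehat X\widehat Z/C$, by (2.4) and the bounds on risk aversion. By part 1, this event has $\widehat R$-probability at least $1/2$ for large $a$. Choosing first $\varepsilon$ small and then $a$ large makes both expectations negative. □

**4. Exact asymptotics and convergence to $Q_q$.** We now give conditions under which the constant in Theorem 2.3 can be replaced by $1+o(1)$.

THEOREM 4.1. *Let $f_n\in\mathfrak F$, $z_n>0$ and $T_n\to\infty$. Suppose that the measures $\Gamma_n$ converge weakly to the point mass at $q_0$. Suppose also that, for some neighborhood $O$ of $q_0$, the function $\varphi_n'$ is Lipschitz on $\bar y_n(O)$ with a constant tending to zero. Then:*

1. *$-z_nv_{T_n}'(z_n)/N_{T_n}(z_n)\to1$;*
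2. *there are exponent processes of the form (2.13), converging uniformly to $q_0$, whose pairs satisfy $\widehat R_n(\delta(X^n,Z^n)>\varepsilon)\to0$ for every $\varepsilon>0$;*
3. *for each fixed $t$, $\widehat Z_t^n\to Z_t^{(q_0)}$ in $L^1(P)$ and $\widehat X_t^n\to X_t^{(q_0)}$ in $P$-probability.*

PROOF. We suppress the index $n$. By (2.6), $q_0\in[q_1,q_2]$. Fix a small $\ell$ and let $I$ be centered at $q_0$, so that $N_I/N\to1$. Below, $o(1)$ refers to $n\to\infty$ with $\ell$ fixed. We write $\omega(\ell)$ for positive quantities which do not depend on $n$ and tend to zero with $\ell$. Let $q(\cdot)$ be the inverse of $\bar y(\cdot)$.

*Step 1: location of the terminal point.* We first show that $\varphi'(\bar y(q))-q\to0$ in $\Gamma$-probability. By (2.5) and (2.6), $\Gamma(|g-\log N|>\sqrt T)\to0$. Consider the points $y\in\bar y(I)$ at which $|g-\log N|\le\sqrt T$ and $\varphi'(y)-q(y)>\varepsilon$. For fixed $k$ and large $n$, shifting such a point by $k$ multiplies the density of $\Gamma\circ\bar y^{-1}$ by at least $e^{\varepsilon k/C}$. These points therefore have mass at most $e^{-\varepsilon k/C}$. The opposite sign is handled by the opposite shift, and $k$ is arbitrary.

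For $\varepsilon<\ell/4$, let $\mathcal B$ be the complement in $\mathbb R$ of
$$\{y\in\bar y(I):|\varphi'(y)-q_0|+|q(y)-q_0|\le\varepsilon\}.$$
For fixed $k$, the $k$-neighborhood of $\mathcal B$ has $\Gamma\circ\bar y^{-1}$-mass $o(1)$. Choose $a>0$ with $[q_1-a,q_2+a]\subset\operatorname{int}J$, and let
$$\widetilde\varphi=\varphi+a\big(k-\operatorname{dist}(\cdot,\mathcal B)\big)^+.$$
The corresponding number $\widetilde N$ satisfies $\widetilde N/N\to1$. Apply Theorem 2.3 and (2.11) to $\widetilde\varphi$, in the class given by the enlarged interval. For large $n$, every pair then satisfies $E_R[\eta_{\widetilde\varphi}]\le\log N+C$.

On the other hand, $E_R[\eta_\varphi]\ge\log N-C_\ell$ holds for the optimal pair by Theorem 2.3, and for $(X^-,Z^-)$ by Lemma 2.6. For these two pairs we get $\limsup R(y_T\in\mathcal B)\le C_\ell/(ak)$. Since $k$ and $\varepsilon$ are arbitrary, both satisfy
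$$q(y_T)\to q_0\quad\text{and}\quad\varphi'(y_T)\to q_0\qquad\text{in }R\text{-probability}.\tag{4.1}$$

*Step 2: the terminal functions.* Let $y$ run through a deterministic sequence with $q(y)\to q_0$ and $\varphi'(y)\to q_0$, and consider
$$\sum_r\exp\big((w_r^\pm(0,y)-\varphi(y))/\theta(r)\big).\tag{4.2}$$
For fixed $k$, the terms with $|y-\bar y(r)|\le k$ satisfy $r\to q_0$ and $\varphi_r(y)-\varphi(y)\to0$ uniformly. Up to $o(1)$, they form a Riemann sum over $[-k,k]$, of mesh $O(\ell)$, for the function
$$u\mapsto\frac{\ell^2}{\sqrt{2\pi\sigma^2}}\exp\Big(-\frac{\Lambda''}{\theta\ell^2}\,G_\pm\Big(\frac{\ell^3u}{\Lambda''}\Big)\Big),$$
with coefficients evaluated at $q_0$. This function is unimodal and of size $O(\ell^2)$. Its integral over $\mathbb R$ tends to one as $\ell\to0$, by the substitution $u=\ell^{-2}u'$ and dominated convergence. Letting $k\to\infty$ and using part 2 of Proposition 2.5, we get $\liminf(\psi^+-\varphi)(y)\ge-\omega(\ell)$.

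Suppose in addition that $(\Psi-\varphi)(y)$ is bounded above. By (2.14), the remaining terms of (4.2) with the minus sign then have a sum which vanishes as $k\to\infty$, uniformly in $n$. Thus $\limsup(\psi^--\varphi)(y)\le\omega(\ell)$.

By Lemma 2.6, $(\Psi-\varphi)^+(y_T^-)$ is tight under $R^-$. Together with (4.1), this shows that $\widehat R(\Omega^+)\to1$ and $R^-(\Omega^-)\to1$, where
$$\Omega^+=\{(\varphi-\psi^+)(\widehat y_T)\le\omega(\ell)\},$$
$$\Omega^-=\{(\psi^--\varphi)(y_T^-)\le\omega(\ell),\ \ |\varphi'-q_0|\le\ell\text{ on }[y_T^--1/\ell,\,y_T^-+1/\ell]\}.$$

*Step 3: lower bound.* Let $A=\log(\widehat Z_T/Z_T^-)$ and $B=\log(\widehat X_T/X_T^-)$. On $\Omega^-$, (2.7) gives
$$\eta_\varphi^--V=(1-\bar q)A+B\le(1-q_0)(e^A-1)+(e^B-1)+C\ell.$$
For $|A|\le1/\ell$ this uses $|\bar q-q_0|\le\ell$ and
$$|A|\le1+(e^A-1-A).\tag{4.3}$$
For $|A|>1/\ell$ and small $\ell$, it uses only $\bar q\in[q_1,q_2]$.

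The right side is bounded below and has $R^-$-expectation at most $C\ell$. Hence
$$E_{R^-}[(\eta^-_\varphi-V)\mathbf I_{\Omega^-}]\le C\ell+o(1).$$
By Lemmas 2.4 and 2.6, the variables $(\eta^-_{\psi^-}-\log N)^+$ have exponential tails, uniformly in $n$. So part 3 of Proposition 2.5 gives
$$E_{R^-}[(\eta_\varphi^--\log N)\mathbf I_{\Omega^-}]\ge-\omega(\ell)-o(1).$$
Subtracting and letting $\ell\to0$, we obtain $\liminf(V-\log N)\ge0$.

*Step 4: upper bound and convergence.* Now let $A=\log(Z_T^+/\widehat Z_T)$ and $B=\log(X_T^+/\widehat X_T)$, and use (2.8) with $\psi=\psi^+$. Here $\alpha$ is within $4\lambda\ell$ of $\alpha_0=\lambda(1-q_0)-1\ge1$. Put $\chi(u)=\min\{e^u-1-u,1\}$. By $e^u\ge1+u$ and (4.3),
$$e^{-\alpha A-(\lambda-1)B}\ge1-\alpha_0(e^A-1)-(\lambda-1)(e^B-1)+\tfrac12(\chi(A)+\chi(B))-C\ell.$$
The right side is bounded above, and $\widehat\eta_{\psi^+}\ge V-\omega(\ell)$ on $\Omega^+$. Integrating over $\Omega^+$ and using Proposition 2.5, we find
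$$e^{\lambda(V-\log N)}\Big(1+\tfrac12E_{\widehat R}[\chi(A)+\chi(B)]-C\ell-o(1)\Big)\le1+\omega(\ell)+o(1).$$
Together with Step 3, this proves part 1.

It also shows that $A,B\to0$ in $\widehat R$-probability if $\ell=\ell_n$ tends to zero slowly enough. By Scheffé's lemma, $e^A$ and $e^B$ then tend to one in $L^1(\widehat R)$. Write each of $Z^+/\widehat Z$ and $X^+/\widehat X$ as the martingale of its terminal value plus a nonnegative supermartingale. The maximal inequalities for the two parts give part 2.

Finally, $dR^+/d\widehat R=e^{A+B}$, so $R^+-\widehat R\to0$ in total variation. Since the exponents converge uniformly, $(X_t^+,Z_t^+)\to(X_t^{(q_0)},Z_t^{(q_0)})$ in $P$-probability. Hence the restriction of $\widehat R$ to $\mathcal F_t$ converges in total variation to a measure equivalent to $P$. Part 3 now follows from part 2 and Scheffé's lemma. □

REMARK 4.2. Fix $f$ and the initial capital $x$, let $z=u_T'(x)$, and let $T\to\infty$. Suppose that $\varphi''(y)\to0$ as $y\to-\infty$, which says that risk aversion varies slowly in log-wealth at high wealth.

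The Lipschitz hypothesis of Theorem 4.1 is then automatic. Indeed, by Theorem 2.3, outside a set of vanishing $\Gamma$-mass,
$$\varphi(\bar y(q))-\bar y(q)=\log x+T\big((q-1)\Lambda'(q)-\Lambda(q)\big)+O(\sqrt T).$$
The coefficient of $T$ is positive by (A.3), so $\bar y(q)\le-T/C$ for these $q$ and large $T$.

If even $y\varphi''(y)\to0$, then $\varphi'(\bar y(q))-q$ has derivative $-1+o(1)$ on the interval $\{\bar y\le-T/C\}$. By (2.6), every sequence of horizons then has a subsequence to which Theorem 4.1 applies. An example is risk aversion $3+\sin(\log\log\log x)$ at high wealth $x$, for which $U'$ is not regularly varying.

EXAMPLE. We close by showing that the exponent $\theta$ cannot be dispensed with. Let $q_1<q_2$ be nonzero and of the same sign, and let $\varphi(y)=\min\{q_1y,q_2y\}$. Normalize $f$ by $f(\infty)=0$ if $q_2<0$, and by $f(0)=0$ if $q_1>0$. Then $|f(w)|\asymp e^{\varphi(\log w)}$, so $|v_T|\asymp N_T$ by (2.4) and Theorem 2.3.

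Fix $q_1<r_1<q<r_2<q_2$, on which constants may now depend. Let $r\in[r_1,r_2]$ and $z=e^{-T\Lambda'(r)}$. By (2.6), $g(r)-g(r')\asymp T|r'-r|$ for $r'\in J$. Hence (2.5) has mass $\asymp1$ if $\log N$ is replaced by $g(r)-\frac12\theta(r)\log T$. This gives
$$|v_T(e^{-T\Lambda'(r)})|\asymp T^{-\theta(r)/2}e^{-T(r\Lambda'(r)-\Lambda(r))}.\tag{4.4}$$

For every deflator $Z$, we have $E[Z_T^r]\ge e^{T\Lambda(r)}$ if $r<0$, and $E[Z_T^r]\le e^{T\Lambda(r)}$ if $r>0$. This follows from (2.3) and the tangent inequality at $Z_T^{(r)}$, where equality holds. In both cases $|v_T(z)|\le Cz^re^{T\Lambda(r)}$. Use this bound with $r=r_1,r_2$ outside the range covered by (4.4), and Laplace's method inside. The result is
$$\int_{\mathbb R}|v_T(e^y)|e^{-qy}\,dy\asymp T^{(1-\theta(q))/2}e^{T\Lambda(q)}.$$
For any one deflator, however, $\int E|f(e^yZ_T)|\,e^{-qy}\,dy$ is a constant multiple of $E[Z_T^q]$. So for every $T$ and every $Q\in\mathcal M^e$ there is $z>0$ with
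$$\bigg|\log\frac{E[f(z\,dQ/dP)]}{v_T(z)}\bigg|\ge\frac{|\theta(q)-1|}2\log T-C.$$
By Remark A.1, $\theta(q)\ne1$ whenever $d=1$ and the market is incomplete. In that case no martingale measure, Lévy or not, is optimal up to a bounded factor for all initial capitals of even one utility function. This quantifies the failure of the stochastic dominance condition of [20].

## APPENDIX A: THE $f^q$-MINIMAL MARTINGALE MEASURES

PROOF OF LEMMA 2.2. We may take $\rho\ge0$. If $\Pi$ contains the ball of radius $\varepsilon$ about $p$, then $1+p^*x\ge\varepsilon|x|$ on $\operatorname{supp}K$. Hence $1+p^*x$ is comparable to $1+|x|$ there, locally uniformly in $p\in\operatorname{int}\Pi$.

For $1-\gamma<\rho$, the integrand in (2.1) and all its derivatives in $(p,\gamma)$ are therefore $O(|x|^2)$ near zero and $O(|x|^\rho)$ at infinity. So the left side of (2.1) is smooth. Its derivative in $p$ is the negative definite matrix
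$$-\gamma\Big(c+\int xx^*(1+p^*x)^{-\gamma-1}K(dx)\Big).$$
The root in the convex set $\operatorname{int}\Pi$ is thus unique. By the implicit function theorem, it is smooth in $q$ and extends to a larger interval $J^*$. The same bounds give part 2 and the smoothness of $\Lambda$ and $\sigma^2$.

We drop the index $q$ and denote $q$-derivatives by a dot. Differentiating (2.1) gives
$$c\dot\beta+\int x\dot Y\,dK=0.\tag{A.1}$$
Introduce the semi-inner product $\langle(u,\phi),(u',\phi')\rangle=u^*cu'+\int\phi\phi'Y^q\,dK$, and put $\xi=(\beta,\log Y)$, so that $\sigma^2=\|\xi\|^2$. Since $(q-1)\beta=p$ and $Y^{q-1}-1=p^*x$, two differentiations of $\Lambda$, each using (A.1), give
$$\Lambda'=(q-\tfrac12)\beta^*c\beta+\int(Y^q\log Y-Y+1)\,dK,\qquad\Lambda''=\sigma^2+q\langle\xi,\dot\xi\rangle.$$

Let $\zeta=(q-1)\xi=(p,\log(1+p^*x))$. Then $\xi=\dot\zeta+(1-q)\dot\xi$, and
$$\langle\dot\zeta,\dot\xi\rangle=\dot p^*\Big(c\dot\beta+\int x\dot Y\,dK\Big)=0.$$
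Therefore
$$\sigma^2=\|\dot\zeta\|^2+(1-q)^2\|\dot\xi\|^2,\qquad\Lambda''=\|\dot\zeta\|^2+(1-q)\|\dot\xi\|^2.\tag{A.2}$$
Part 1 of the Assumption gives $p\ne0$ and $\sigma^2>0$, hence also $\Lambda''>0$. With $u=1+p^*x$, the formulas for $\Lambda$ and $\Lambda'$ further yield
$$(q-1)\Lambda'-\Lambda=\tfrac12p^*cp+\int(u\log u-u+1)Y\,dK>0.\tag{A.3}$$

For part 3, Yor's formula and (2.1) give
$$XZ=\mathcal E\Big(\int q_t\beta_{q_t}^*dL_t^c+(Y_{q_t}^{q_t}-1)*(\mu^L-\nu^P)\Big).$$
We use Propositions A.6 and A.7 of [17]. They state that the stochastic exponential with predictable parameters $(\beta,Y)$, $Y>0$, is a strictly positive martingale if $\beta^*c\beta+\int(Y^a-1-a(Y-1))\,dK$ is bounded for some $a>1$. The resulting measure has Girsanov parameters $(\beta,Y)$, and it lies in $\mathcal M^e$ if (2.1) holds.

For $a$ close to one, the bound holds for both $Z$ and $XZ$. This proves all assertions except (2.3). That identity follows by taking logarithms of the two stochastic exponentials, since the Brownian terms and the jumps cancel. □

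REMARK A.1. Let $\varrho^2=\|\dot\zeta\|^2/\sigma^2$. By (A.2), $\gamma_q\theta=\gamma_q/(\gamma_q+(1-\gamma_q)\varrho^2)$, which is the distortion power of [23] for correlation $\varrho$. Also, $\theta(q)=1$ if and only if $q=0$ or $\|\dot\xi\|=0$. Thus $\theta\equiv1$ exactly when $Q_q$ does not depend on $q$.

Let $d=1$ and $\|\dot\xi\|=0$, so that $\|\xi-\dot\zeta\|=0$. With $u=1+px$ and $\kappa=-\dot p/(\gamma_qp)$, this means that $\log u=\kappa(1-1/u)$ $K$-a.e., and that $\kappa=1$ if $c>0$. The equation has at most one root $u\ne1$, and none if $\kappa=1$. So either $K=0$, or $c=0$ and $K$ is a point mass. In both cases the market is complete.

## APPENDIX B: AUXILIARY RESULTS

Throughout, $\ell$ is small, $s=t+\ell^{-4}$ and $\epsilon=\epsilon(t)=(\ell s)^{-3/2}$. Primes on $w$ and $W$ denote $y$-derivatives. The second derivatives are Lipschitz in $y$, and third derivatives are understood almost everywhere.

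LEMMA B.1. *Let $w=w_r^\pm$ and $\tau=w'-r$. Then $|\tau|\le7\ell/2$, $|w''|\le C/s$, $|w'''|\le C\epsilon$ and*
$$\pm\mathcal Rw\ge\frac{|\tau|^3}{C\ell}-C\epsilon.$$

PROOF. Let $G=G_\pm$. For $u\ge0$,
$$\pm G''(u)\,(u-G'(u))\ge G''(u)G'(u)^2/13.$$
Indeed, $u-G_+'=u^2/2\ge G_+'^2/2$ on $[0,1]$. Likewise $G_-'-u=u^2\ge G_-'^2/4$ on $[0,1]$, and $G_-'-u\ge1\ge G_-'^2/13$ on $[1,2]$. Elsewhere $G''=0$. Integration and symmetry give
$$\pm\big(uG'-G-\tfrac12G'^2\big)\ge|G'|^3/39.\tag{B.1}$$
The definitions also give $|G''-1|\le2|G'|$.

Now let $u$ be the argument of $G$ in $w$, and put $\kappa=\Lambda''(r)$. Then $\tau=-\ell G'(u)$, $w''=-G''(u)/(\kappa s)$ and $|w'''|\le C/(\ell s^2)$, which proves the first three bounds. Moreover,
$$\partial_tw=\Lambda(r)+\Lambda'(r)\tau+\kappa\ell^2(uG'-G)-\theta(r)/(2s).$$
Expanding $\Lambda$ and $\sigma^2$ at $r$ and using $\sigma^2(r)=\kappa\theta(r)$, we get
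$$\mathcal Rw=\kappa\ell^2\big(uG'-G-\tfrac12G'^2\big)+\frac{\theta(r)}{2s}(G''-1)+O\big(|\tau|^3+|\tau|/s\big).$$
The last two terms are $O(|\tau|^3+|\tau|/(\ell s))$, hence $O(|\tau|^3+\epsilon)$. The claim follows from (B.1). □

LEMMA B.2. *Let $W=W^\pm$. Then $W'$ is a convex combination of the $(w_r^\pm)'$. There is a function $H(t,y)\in[0,1]$ such that*
$$\pm\mathcal RW\ge\frac{H}{C\sqrt\ell}-C\epsilon\tag{B.2}$$
*and, for $j\in\mathbb R$,*
$$\big(|W'''|+|W''|^2\big)(t,y+j)\le Ce^{C\ell|j|}(1+|j|^3)\big(H(t,y)+\epsilon\big).\tag{B.3}$$

PROOF. Fix $(t,y)$. Choose a random chain of dyadic intervals $I=D_0\supset\dots\supset D_m$ by moving from $D$ to its half $D'$ with probability $\exp((W_{D'}-W_D)/\theta_D)$. Write $\mathbf E$ for the expectation, and put $\ell_k=2^{-k}\ell$ and $\theta_k=\theta_{D_k}$. Let $r$, $w$ and $\tau$ belong to the final cell.

By (2.12), $M_k=W'_{D_k}$ is a martingale with $M_0=W'$ and $M_m=r+\tau$. This proves the first assertion. Put
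$$\Delta_k=M_{k+1}-M_k,\qquad\Sigma^2=\sum_k\Delta_k^2,\qquad\Theta_i=\sum_{k<i}\Delta_k/\theta_k,$$
$$H=\mathbf E|M_m-M_0|^3,\qquad\mathcal D=\sum_k\sqrt{\ell_k}\,\mathbf E\Delta_k^2.$$
The sequence $1/\theta_k$ has variation at most $C$, so summation by parts gives
$$|\Theta_i|\le C\max_k|M_k-M_0|\le C\ell.\tag{B.4}$$
By the inequalities of Doob and Burkholder,
$$\mathbf E\Sigma^3+\mathbf E\max_i|\Theta_i|^3\le CH.\tag{B.5}$$

*Derivatives.* Denote conditional expectation given $D_k$ by $\mathbf E_k$. Differentiating (2.12) gives
$$W''_{D_k}=\mathbf E_k\big[W''_{D_{k+1}}+\Delta_k^2/\theta_k\big],\qquad W'''_{D_k}=\mathbf E_k\big[W'''_{D_{k+1}}+3\Delta_kW''_{D_{k+1}}/\theta_k+\Delta_k^3/\theta_k^2\big].$$
Iterating, we obtain $\partial_tW=\mathbf E\,\partial_tw$ and
$$W''=\mathbf E\Big[w''+\sum_k\frac{\Delta_k^2}{\theta_k}\Big],\qquad W'''=\mathbf E\Big[w'''+3\Theta_mw''+\sum_k\Big(\frac{3\Theta_k\Delta_k^2}{\theta_k}+\frac{\Delta_k^3}{\theta_k^2}\Big)\Big].\tag{B.6}$$
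By Lemma B.1, (B.5) and Hölder's inequality, $|W'''|+|W''|^2\le C(H+\epsilon)$.

The logarithmic $y$-derivative of the probability of a chain is $\Theta_m$. By (B.4), passing from $y$ to $y+j$ therefore changes this probability by a factor of at most $e^{C\ell|j|}$. It changes each $w'$ by at most $C|j|/s$. A third absolute moment about the mean is at most eight times the one about any other point. Hence
$$H(t,y+j)\le Ce^{C\ell|j|}\big(H(t,y)+|j|^3s^{-3}\big),$$
and (B.3) follows.

*The residual.* By (B.6),
$$\mathcal RW=\mathbf E\mathcal Rw+\big(\mathbf E\Lambda(M_m)-\Lambda(M_0)\big)+\tfrac12\mathbf E\big[(\sigma^2(M_m)-\sigma^2(M_0))w''\big]-\tfrac12\sigma^2(M_0)\,\mathbf E\sum_k\frac{\Delta_k^2}{\theta_k}.$$
The second term is $\frac12\Lambda''(M_0)\mathbf E\Sigma^2+O(H)$. The third is $O(H^{1/3}/s)=O(H+\epsilon)$. Thus
$$\mathcal RW=\mathbf E\mathcal Rw+\tfrac12\Lambda''(M_0)\,\mathbf E\sum_k\Delta_k^2\Big(1-\frac{\theta(M_0)}{\theta_k}\Big)+O(H+\epsilon).$$
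By the definition of $\theta_k$, the bracket equals $\pm\sqrt{\ell_k}+O(|M_0-q_{D_k}|)$. Also $|M_0-q_{D_k}|\le|M_m-M_0|+|\tau|+\ell_k$. By (B.5), the resulting error is $O(H+\mathbf E|\tau|^3+\sqrt\ell\,\mathcal D)$. For small $\ell$, Lemma B.1 now gives
$$\pm\mathcal RW\ge\frac1C\Big(\frac{\mathbf E|\tau|^3}{\ell}+\mathcal D\Big)-C(H+\epsilon).\tag{B.7}$$

*The third moment.* Let $\bar\tau=\max_k|\mathbf E_k\tau|$. Since $M_k=\mathbf E_kr+\mathbf E_k\tau$ and $\mathbf E_ir\in D_k$ for $i\ge k$,
$$|M_i-M_k|\le\ell_k+2\bar\tau\qquad(i\ge k).$$
Let $k_0$ be the first index with $\ell_k\le\bar\tau$, or $m$ if there is none. Then $|\Delta_k|\le3\ell_k$ for $k<k_0$, and $|M_m-M_{k_0}|\le3\bar\tau$. So on every chain
$$|M_m-M_0|\le3\bar\tau+\sum_k(3\ell_k\Delta_k^2)^{1/3}.$$
Take $L^3$-norms, and use Doob's inequality and $\ell_k\mathbf E\Delta_k^2\le\sqrt{\ell_k}\,\mathcal D$. Summing the geometric series gives
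$$H\le C\big(\mathbf E|\tau|^3+\sqrt\ell\,\mathcal D\big).$$
For small $\ell$, this and (B.7) imply (B.2). □

## APPENDIX C: OMITTED PROOF

PROOF OF PROPOSITION 2.5. 1. The range of $W'$ follows from Lemmas B.1 and B.2, which also show that $W''$ is bounded. Moreover, $|Y_q-1|+|\dot Y_q|\le C(|x|\wedge1)$. Hence (2.2) and (2.13) form a stochastic differential equation for $Z$ with globally Lipschitz coefficients, the jump coefficient being taken in $L^2(K)$. Its unique solution is a strictly positive stochastic exponential, and Lemma 2.2 shows that it yields a pair.

2. Let $\pi_k$ be the transition probabilities along the chain ending at $r$. Then
$$\exp\big((w_r-W)/\theta(r)\big)=\prod_k\pi_k^{\theta_k/\theta(r)},\qquad|\theta_k/\theta(r)-1|\le C\sqrt{\ell_k}.$$
For $u\in[0,1]$ and $a>0$, the number $u^a+(1-u)^a$ lies between $1$ and $2^{1-a}$. Replace each exponent by $1+C\sqrt{\ell_k}$, or each by $1-C\sqrt{\ell_k}$, and sum from the cells upward. Since $\sum_k\sqrt{\ell_k}\le C\sqrt\ell$, part 2 follows.

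3. At $(T,\log z)$ the argument of $G_\pm$ vanishes, so
$$\sum_re^{(w_r(T,\log z)-\log N_I)/\theta(r)}=\Big(1+\frac{\ell^{-4}}T\Big)^{-1/2}\sum_r\ell2^{-m}\,e^{(g(r)-\log N_I)/\theta(r)}\sqrt{\frac{T\Lambda''(r)}{2\pi\theta(r)}}.$$
The last sum is a Riemann sum for an integral equal to one. On $I$ we have $|g'|\le CT$, and hence $|g-\log N_I|\le C(T+|\log\ell|)$. So the logarithm of the integrand varies by at most $C\sqrt\ell$ on each cell. By part 2,
$$|W(T,\log z)-\log N_I|\le C\varepsilon_{\ell,T}.\tag{C.1}$$

Let $\eta_t=W(T-t,y_t)-\log(X_tZ_t)$, so that $\eta_0=W(T,\log z)$ and $\eta_T=\eta_\psi$. Below, $W$, its derivatives and $H$ are evaluated at $(T-t,y_{t-})$, and $\epsilon$ at $T-t$. Put
$$\Phi(j)=W(T-t,y_{t-}+j)-W-W'j.$$
Since $q_t=W'$, the terms in $dy_t$ cancel by (2.3), and Itô's formula gives
$$d\eta_t=\big(-\partial_tW+\Lambda(q_t)+\tfrac12\beta_{q_t}^*c\beta_{q_t}W''\big)dt+\Phi(\Delta y_t).$$
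Under $R$, the drift rate of $\eta$ is therefore
$$a_t=-\mathcal RW+\int\big(\Phi(j)-\tfrac12W''j^2\big)\nu_{q_t}(dj).$$
The drift rate of $e^{\lambda\eta}$, divided by $\lambda e^{\lambda\eta_{t-}}$, is
$$a_t+\lambda^{-1}\int\big(e^{\lambda\Phi(j)}-1-\lambda\Phi(j)\big)\nu_{q_t}(dj).\tag{C.2}$$

We have $|\Phi(j)|\le8\ell|j|$. By Taylor's formula, the two integrands are bounded by
$$|j|^3\sup|W'''|\qquad\text{and}\qquad Cj^4e^{8\lambda\ell|j|}\sup|W''|^2,$$
with suprema over the interval between $y_{t-}$ and $y_{t-}+j$. For small $\ell$, (B.3) and part 2 of Lemma 2.2 show that both integrals are $O(H+\epsilon)$.

After decreasing $\ell_0$, the term $H/(C\sqrt\ell)$ in (B.2) absorbs these $O(H)$ errors. So (C.2) is at most $C\epsilon$ for $W^+$, and $a_t\ge-C\epsilon$ for $W^-$. Finally, $\int_0^\infty\epsilon(t)\,dt=2\sqrt\ell$.

For $W^+$, the process $\exp(\lambda\eta-\lambda C\int\epsilon\,dt)$ is a positive local supermartingale, so $E_{R^+}[e^{\lambda\eta_T}]\le e^{\lambda(\eta_0+C\sqrt\ell)}$. For $W^-$, the bound $|\Phi(j)|\le Cj^2$ shows that $\eta$ has integrable variation, so $E_{R^-}[\eta_T]\ge\eta_0-C\sqrt\ell$. Together with (C.1), this proves part 3. □
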